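\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{tm}{Theorem}[subsection]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{pr}[tm]{Proposition}
\newtheorem{cor}[tm]{Corollary}
\newtheorem{defi}[tm]{Definition}
\newtheorem{rmk}[tm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\M}{\mathcal{P}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\BM}{H^{BM}}
\newenvironment{pf}{\noindent{\em Proof.} }{\hspace*{\fill}$\Box$\medskip}

\title{Motivic aspects of Deligne's decomposition isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Cataldo and Migliorini proved that the decomposition isomorphism $g_\eta$, which Deligne attaches to a projective map and a relatively ample line bundle, respects Hodge structures. They asked whether its projectors are algebraic. For a map with nonsingular domain and defect of semismallness at most two, we prove that $g_\eta$ lifts canonically to relative Chow motives. This covers, for instance, every projective resolution of a fourfold. The bound cannot be raised without proving new cases of the standard conjectures: $g_\eta$ is algebraic for all maps of defect at most $r$ if and only if the Lefschetz standard conjecture holds in degrees less than $r$. For an arbitrary map, we show that $g_\eta$ is algebraic exactly when the relative Lefschetz standard conjecture holds. When the fibres have dimension at most three, we reduce the problem to the generic fibre.
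\end{abstract}

\tableofcontents

\section{Introduction}

Let $f:X\to Y$ be a projective map of complex algebraic varieties and let $\eta$ be an $f$-ample line bundle. By the Decomposition Theorem \cite{bbd}, the complex $Rf_*IC_X$ is isomorphic to the sum of its shifted perverse cohomology sheaves. There are usually many such isomorphisms. Deligne \cite{del} used $\eta$ to single out one of them, denoted $g_\eta$. The main theorem of de Cataldo and Migliorini in \cite{dcm} says that, for compact varieties, $g_\eta$ induces isomorphisms of pure Hodge structures. For $X$ nonsingular, the resulting projectors are therefore Hodge classes on $X\times X$, and \cite[\S 3.3]{dcm} asks whether they are algebraic.

That theorem was extended to mixed Hodge structures in \cite{dc}, and the projectors were shown to be absolute Hodge and motivated in \cite{motivated}. As to algebraic cycles, Corti and Hanamura \cite{ch} deduced from the conjectures of Grothendieck and Murre that {\em some} decomposition lifts to Chow motives over $Y$. Such a lift is known unconditionally for surfaces mapping to a point \cite{murre,scholl}, abelian schemes \cite{dm}, semismall maps \cite{semismall}, nonconstant maps from threefolds and flat families of curves \cite{leiden,ms}, and Hitchin systems \cite{msy}. There are further results for fibres of Tate or abelian type \cite{wil,cdn,bfim}. The known lifts need not be lifts of $g_\eta$. Whether Deligne's splittings come from cycles is left open in \cite[Remark 4.5]{acls}, even under the relative Lefschetz standard conjecture, and in \cite[Remark 0.3(a)]{msy} for the Hitchin system.

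In this paper we show that the question is governed by the defect of semismallness
$$r(f)=\dim (X\times_YX)-\dim X .$$
Let $X$ be nonsingular. Our main result, Theorem \ref{main}, is that {\em if $r(f)\le 2$, then the conditions defining $g_\eta$ have one and only one solution in Chow motives over $Y$.} So the projectors of $g_\eta$ are classes of canonical cycles on $X\times_YX$, which are orthogonal idempotents modulo rational equivalence. The relative Hard Lefschetz Theorem holds for these motives, and the Chow groups of $X$ acquire a perverse filtration independent of $\eta$.

The hypothesis holds for semismall maps and for all nonconstant maps from threefolds. It also holds for every map from a fourfold onto a variety of dimension at least two, hence for all projective resolutions of fourfolds. In any dimension, it holds if all fibres have dimension at most three and the general one has dimension at most two. It does not restrict the motives of the fibres: every projective manifold is a fibre of such a map.

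We do not prove that $g_\eta$ is algebraic for all maps. Theorem \ref{sharp} identifies what is missing: algebraicity for all maps with $r(f)\le r$ is {\em equivalent} to the Lefschetz standard conjecture in degrees $\le r-1$. The case $r=3$ is thus the first open case of that conjecture. For the finer decomposition by supports the threshold is $r(f)\le1$, and Theorem \ref{supp} reaches it.

We also obtain the following results. Theorem \ref{equiv} shows, for any $f$, that $g_\eta$ is algebraic if and only if the relative Lefschetz standard conjecture holds; for $g_\eta$, this answers the two questions from \cite{acls,msy} just quoted. Theorem \ref{outer} shows, for any $f$, that $g_\eta$ is motivic on the two longest Lefschetz strings. Theorem \ref{generic} shows that for maps with fibres of dimension at most three the only obstruction lies in the generic fibre. Theorem \ref{sing} treats a class of singular domains that includes all threefolds.

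The proof has three ingredients. We turn Deligne's construction into a formula that makes sense in a graded algebra. We invert the Lefschetz maps one support at a time, using polarizations on resolutions of the fibres; compare \cite[\S4]{ch} and, for the dense support, \cite[Proposition 4.2]{acls}. Finally, we use Hard Lefschetz to move every relation that must be checked into a degree where correspondences are divisors or fundamental classes. The use of divisorial correspondences goes back to \cite{murre,scholl} and, over a base, to \cite{leiden,ms}.

\subsection{Notation and preliminaries}\label{nota}

Varieties are complex, irreducible and quasi-projective. Chow groups and cohomology have rational coefficients. Tate twists are omitted in cohomology.

\smallskip
-- $f:X\to Y$: a surjective projective map, with $X$ nonsingular of dimension $n$. Singular domains appear only in Theorem \ref{sing}.

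-- $K=Rf_*\Q_X[n]$ and $H^l={}^p\!H^l(K)$. Truncations are perverse.

-- $\eta$: an $f$-ample line bundle, and $e:H^l\to H^{l+2}$ the map it induces.

-- $W=X\times_YX$, and $W_Z$ the part of $W$ over a closed subset $Z\subseteq Y$.

-- $\delta(Z)=2\dim X_z+\dim Z-n$, for $Z$ irreducible with generic point $z$.

\smallskip
We have $\dim W_Z=n+\max_{Z'\subseteq Z}\delta(Z')$ and $r(f)=\max_Z\delta(Z)$. The number $\delta(Y)$ is the dimension of the general fibre. Since $X$ is irreducible,
\begin{equation}\label{delta}
\delta(Z)\le \dim X_z-1\qquad\mbox{for }Z\ne Y .
\end{equation}
One has $H^l=0$ for $|l|>r(f)$. By \cite{bbd}, $K\simeq\bigoplus H^l[-l]$, each $H^l$ is semisimple, and $e^i:H^{-i}\to H^i$ is an isomorphism. We write $H^l=\bigoplus_Z H^l_Z$, where $H_Z^l$ is the sum of the simple summands with support $Z$.

\medskip
We use the relative correspondences of \cite[\S2]{ch}. Let $h(X)$ be the Chow motive of $X$ over $Y$. The groups
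$$C^k=\CH_{n-k}(W)=\Hom(h(X),h(X)(k))$$
form a graded algebra $C$, and $\eta$ defines an element of $C^1$ supported on the diagonal. There are isomorphisms $\BM_{2n-j}(W)\simeq\Hom(K,K[j])$ compatible with composition. They give the {\em realization}
$$\rho:C\longrightarrow \E,\qquad \E^k=\Hom(K,K[2k]).$$
The same holds for correspondences between different nonsingular varieties projective over $Y$. Realization commutes with restriction to open subsets of $Y$ and with direct image by a projective map $Y\to Y'$. It takes transposition to Verdier duality. The image $I_Z\subseteq C$ of $\CH_*(W_Z)$ is the kernel of restriction to $Y\setminus Z$, so it is a two-sided ideal.

We need the following facts from Hodge theory. By \cite{mhm}, $K$ underlies a pure complex of Hodge modules of weight $n$, and the decompositions above hold in that category. The Hodge structures on its stalks are Deligne's \cite{mhc}. Cycles act on it by morphisms of complexes of Hodge modules; see \cite[\S1]{ms}. If $V\to F$ is a surjection of projective schemes with $V$ nonsingular, then the kernel of $H^m(F)\to H^m(V)$ is the part of weight $<m$ \cite[8.2.5]{ho3}.

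Let $V$ be a nonsingular projective variety of dimension $d$, with an ample class $L$. We say that $V$ {\em satisfies $B_k$} if, for all $l\le\min(k,d)$, the inverse of $L^{d-l}:H^l(V)\to H^{2d-l}(V)$ is induced by a cycle on $V\times V$. This does not depend on $L$. The property $B_1$ always holds, and $B_d$ is the Lefschetz standard conjecture for $V$; see \cite{kl}. Using $\ell$-adic cohomology, the definition applies to varieties over the algebraic closure of $\C(Z)$, a field abstractly isomorphic to $\C$.

\subsection{Review of \cite{dcm}}\label{review}

Set $G^k=\bigoplus_l\Hom(H^l,H^{l+2k})$. The graded algebras $\E$ and $G$ are finite dimensional. Perverse cohomology gives a homomorphism $\sigma:\E\to G$, which we call the {\em symbol}. We also write $\sigma$ for $\sigma\circ\rho$. Let $p_l\in G^0$ be the projector onto $H^l$.

A {\em splitting} is an isomorphism $\phi:\bigoplus H^l[-l]\to K$ inducing the identity on perverse cohomology. For $x\in G$, put $x_\phi=\phi x\phi^{-1}\in\E$. Giving $\phi$ is the same as giving orthogonal idempotents $(p_l)_\phi\in\E^0$ with sum $1$ and symbols $p_l$. Negative Ext groups between perverse sheaves vanish, so for $y\in\E^k$ we have
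\begin{equation}\label{triang}
(p_l)_\phi\, y\,(p_{l'})_\phi=0\ \mbox{ if } l>l'+2k,\qquad
\sum_l (p_{l+2k})_\phi\, y\,(p_l)_\phi=\sigma(y)_\phi .
\end{equation}
In particular the kernel of $\sigma:\E^0\to G^0$ is nilpotent.

Let $P^{-i}\subseteq H^{-i}$ be the kernel of $e^{i+1}$. Then $H^l$ is the sum of the $e^jP^{-i}$ with $0\le j\le i$ and $2j-i=l$. By \cite{del}, see also \cite[\S2.5]{dcm}, there is a unique $f_{i,\eta}:P^{-i}[i]\to K$ that induces the inclusion on perverse cohomology and such that
\begin{equation}\label{delcond}
\eta^t f_{i,\eta}:P^{-i}[i]\longrightarrow(\tau_{\ge t}K)[2t]\quad\mbox{is zero for all }t>i .
\end{equation}
The splitting $g_\eta$ is given on $e^jP^{-i}[i-2j]$ by $\eta^jf_{i,\eta}(e^j)^{-1}$. Theorem 2.8.1 of \cite{dcm} is its compatibility with Hodge structures.

\section{Formalism for lifting decompositions}

\subsection{Frames}

Algebras are unital $\Q$-algebras. The next definition records a Lefschetz decomposition as a system of matrix units.

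\begin{defi}{\rm
A {\em frame} of a graded algebra $R$ is a family $a_{ij}\in R^j$, $b_{ij}\in R^{-j}$, where $i$ runs over a finite set of nonnegative integers and $0\le j\le i$, such that
\begin{equation}\label{frame}
a_{i0}=b_{i0},\quad a_{ij}a_{i0}=a_{ij},\quad a_{i0}b_{ij}=b_{ij},\quad
b_{ij}a_{i'j'}=\delta_{ii'}\delta_{jj'}\,a_{i0}.
\end{equation}
The elements with a given $i$ form the $i$-th {\em string}; they may be zero. The frame is {\em complete} if the orthogonal idempotents $a_{ij}b_{ij}$ have sum $1$.}
\end{defi}

A frame with no $0$-th string is completed by setting $a_{00}=1-\sum a_{ij}b_{ij}$. For a complete frame and $t\ge0$, define
$$p_l=\sum_{2j-i=l}a_{ij}b_{ij},\qquad e=\sum_{j<i}a_{i,j+1}b_{ij},\qquad
\theta_t=\sum_{2j-i=t}a_{i,i-j}b_{ij}.$$
Multiplying matrix units gives
\begin{equation}\label{ident}
\begin{gathered}
\theta_te^t=p_{-t},\qquad e^t\theta_t=p_t,\qquad
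a_{i0}=p_{-i}-e\,\theta_{i+2}\,e^{i+1},\\
a_{ij}=e^ja_{i0},\qquad b_{ij}=a_{i0}\,\theta_i\,e^{i-j}.
\end{gathered}
\end{equation}

The {\em Lefschetz frame} is the complete frame of $G$ in which $a_{ij}$ is $e^j:P^{-i}\to e^jP^{-i}$ and $b_{ij}$ is its inverse, both extended by zero. For this frame $p_l$ and $e$ have their earlier meaning, and $\theta_i$ is $(e^i)^{-1}:H^i\to H^{-i}$, extended by zero. Let $\theta_{i,Z}$ be the component of $\theta_i$ on $H^i_Z$. We mark frames of $C$, and the elements derived from them, with a hat.

\begin{defi}\label{defalg}{\rm
The splitting $g_\eta$ is {\em algebraic} if all the $(a_{ij})_{g_\eta}$ and $(b_{ij})_{g_\eta}$ lie in $\rho(C)$. It is {\em motivic} if they are the realizations of a complete frame of $C$.}
\end{defi}

Thus $g_\eta$ is motivic when it is the realization of an isomorphism
$$\bigoplus_{0\le j\le i}\M_i(-j)\simeq h(X)$$
of Chow motives over $Y$, where $\M_i$ has realization $P^{-i}[i]$.

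\subsection{A formula for $g_\eta$}

Fix a complete frame of a graded algebra $R$, with strings indexed by $0\le i\le N$. Say that $x\in R$ has {\em level} $\le m$ if $p_lx=0$ for all $l>m$. Call $\eta\in R^1$ {\em adapted} if $p_l(\eta-e)p_{l'}=0$ whenever $l\ge l'+2$. If $\eta$ is adapted and $x$ has level $\le m$, then
\begin{equation}\label{level}
\eta^tx\mbox{ has level }\le m+2t,\qquad p_{m+2t}\,\eta^tx=e^tp_mx .
\end{equation}

The following proposition is Deligne's recursion, together with an analogue of \cite[Proposition 2.7.1]{dcm}, in a form that needs no $t$-structure.

\begin{pr}\label{formula}
Let $\eta$ be adapted. Let $J_i\subseteq R^0$ be the right ideal of those $x$ of level $\le -i$ such that $\eta^tx$ has level $<t$ for every $t>i$. Set
$$F_i=(1-\theta_N\eta^N)\cdots(1-\theta_{i+1}\eta^{i+1})\,a_{i0},\qquad
u=\sum_{i,j}\eta^jF_i\,b_{ij}.$$
Then $p_{-i}F_i=a_{i0}$ and $J_i=F_iR^0$. Moreover $ua_{ij}=\eta^jF_i$, and $p_l(u-1)p_{l'}=0$ for $l\ge l'$. In particular $u$ is invertible, and left multiplication by $u^{\pm1}$ preserves levels.
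\end{pr}

\begin{pf}
For $t>i$, consider the following property of $x\in R^0$: the element $\eta^sx$ has level $<s$ for $i<s<t$, and $\eta^tx$ has level $\le t$. Since $e^{i+1}a_{i0}=0$, the element $a_{i0}$ has it for $t=i+1$.

Suppose $x$ has it for $t$, and put $y=\theta_t\eta^tx$, which has level $\le-t$. By (\ref{level}), $\eta^sy$ has level $\le 2s-t$, and $p_t\eta^ty=e^t\theta_t\eta^tx=p_t\eta^tx$. Hence $\eta^s(x-y)$ has level $<s$ for $i<s\le t$, and so $\eta^{t+1}(x-y)$ has level $\le t+1$. Thus $x-y$ has the property for $t+1$. Every element has level $\le N$, so we reach $F_i\in J_i$. All the corrections have level $<-i$, so $p_{-i}F_i=a_{i0}$.

Let $x\in J_i$. Then $e^{i+1}p_{-i}x=p_{i+2}\eta^{i+1}x=0$, so $p_{-i}x=a_{i0}x$ by (\ref{ident}). Hence $y=x-F_ix\in J_i$ has level $<-i$. If $y$ has level $\le -t$ with $t>i$, then $p_{-t}y=\theta_tp_t\eta^ty=0$. By induction $y=0$, which proves $J_i=F_iR^0$.

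The equality $ua_{ij}=\eta^jF_i$ follows from (\ref{frame}). By (\ref{level}), $up_l$ has level $\le l$ and $p_lup_l=\sum_{2j-i=l}e^ja_{i0}b_{ij}=p_l$.
\end{pf}

\begin{cor}\label{gu}
Let $\phi$ be any splitting. Then $\eta\in\E^1$ is adapted to the frame $((a_{ij})_\phi,(b_{ij})_\phi)$ of $\E$, and the corresponding element $u$ satisfies $g_\eta=u\circ\phi$.
\end{cor}

\begin{pf}
The first assertion follows from (\ref{triang}). The restriction of $F_i\phi$ to $P^{-i}[i]$ induces the inclusion on perverse cohomology and satisfies (\ref{delcond}). It is therefore $f_{i,\eta}$. Now use $u(a_{ij})_\phi=\eta^jF_i$.
\end{pf}

\subsection{$g_\eta$ and the relative Lefschetz conjecture}

Part (1) of the next lemma is essentially contained in \cite[Proposition 4.3]{acls}.

\begin{lm}\label{theta}
Let $i_0\ge0$.

{\rm (1)} Suppose that for each $i\ge i_0$ some $\gamma\in C^{-i}$ induces an isomorphism $H^i\to H^{-i}$. Then $\theta_i\in\sigma(C)$ for $i\ge i_0$.

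{\rm (2)} Suppose that for each $i\ge i_0$ and each $Z$ some $\gamma\in I_Z^{-i}$ induces an isomorphism $H^i_Z\to H^{-i}_Z$. Then $\theta_{i,Z}\in\sigma(I_Z)$ for $i\ge i_0$ and all $Z$.
\end{lm}

\begin{pf}
We use descending induction on $i$. In both cases the projector
$$q=1-\sum_{t>i}(\theta_te^t+e^t\theta_t)$$
onto $\bigoplus_{|l|\le i}H^l$ lies in $\sigma(C)$. For degree reasons, $x=q\,\sigma(\gamma)\,q$ vanishes on $H^l$ for $l\ne i$.

In case (1), $xe^i$ is an automorphism of $H^{-i}$ and is zero on the other summands. Its inverse on $H^{-i}$ is a polynomial $\chi(xe^i)$, and $\theta_i=\chi(xe^i)\,x$.

In case (2), use also induction on $\dim Z$. Since $\gamma$ vanishes over $Y\setminus Z$, the element $x$ is zero on $H^i_{Z'}$ unless $Z'\subseteq Z$. Replace $x$ by $x\,(1-\sum_{Z'\subsetneq Z}e^i\theta_{i,Z'})$. This lies in $\sigma(I_Z)$ and is nonzero only on $H^i_Z$. Conclude as before.
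\end{pf}

\begin{tm}\label{equiv}
For any $(f,\eta)$ the following are equivalent:

{\rm (a)} $g_\eta$ is algebraic;

{\rm (b)} for every $i\ge1$, some element of $C^{-i}$ induces an isomorphism $H^i\to H^{-i}$.

\noindent
When they hold, so do the following:

{\rm (c)} $x_{g_\eta}\in\rho(C)$ for every $x\in\sigma(C)$;

{\rm (d)} if the projectors of a splitting $\phi$ lift to orthogonal idempotents $\hat p_l\in C^0$ with sum $1$, then $g_\eta=\rho(U)\circ\phi$ for some unit $U\in C^0$.
\end{tm}

\begin{pf}
If (a) holds, then $\theta_i\in\sigma(C)$, which gives (b).

Assume (b). By Lemma \ref{theta} and (\ref{ident}), $\sigma(C)$ contains the strings $i\ge1$ of the Lefschetz frame, hence the whole frame. The surjection $\rho(C^0)\to\sigma(C^0)$ has nilpotent kernel. So the $p_l$ lift to orthogonal idempotents of $\rho(C^0)$ with sum $1$; let $\phi$ be the splitting they define. By (\ref{triang}), $x_\phi\in\rho(C)$ for all $x\in\sigma(C)$. The element $u$ of Corollary \ref{gu} is a polynomial in $\eta$ and in such elements, so it lies in $\rho(C^0)$. So does $u^{-1}$, because $u$ is unipotent. Hence $x_{g_\eta}=ux_\phi u^{-1}\in\rho(C)$. This proves (c) and (a).

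For (d), run this argument with the given $\phi$, and write $u-1=\rho(v)$. The element $U=1+\sum_{l<l'}\hat p_l\,v\,\hat p_{l'}$ is unipotent, and $\rho(U)=u$.
\end{pf}

By Lemma \ref{theta}, condition (b) is the relative Lefschetz standard conjecture of \cite[Definition 4.1]{acls}.

\begin{cor}\label{crit}
If the strings $i\ge1$ of the Lefschetz frame are the symbols of a frame of $C$, then $g_\eta$ is motivic.
\end{cor}

\begin{pf}
Complete the frame of $C$, and let $\phi$ be the splitting defined by the $\rho(\hat p_l)$. Since $\hat a_{ij}=\hat p_{2j-i}\hat a_{ij}\hat p_{-i}$, formula (\ref{triang}) gives $\rho(\hat a_{ij})=(a_{ij})_\phi$. The same holds for $\hat b_{ij}$. Conjugate the frame by the unit of Theorem \ref{equiv}(d).
\end{pf}

\begin{rmk}{\rm
For the $\mathrm{GL}_n$ Hitchin system in coprime rank and degree, Theorems 0.1 and 0.2 of \cite{msy} supply idempotents $\hat p_l$ and condition (b). So the projectors $(p_l)_{g_\eta}$ lift to the orthogonal Chow projectors $U\hat p_lU^{-1}$.}
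\end{rmk}

\subsection{Lifting frames}\label{lifting}

Call $x\in R^0$ {\em integral} if it is a root of a nonzero polynomial over $\Q$. Call a homogeneous $b\in R$ {\em small} if $ba$ is integral for every $a$ of the opposite degree. If $c,c'$ are homogeneous of opposite degrees, then $cc'$ is integral if and only if $c'c$ is, because $(cc')^{t+1}=c(c'c)^tc'$. Hence homogeneous left and right multiples of a small element are small.

We use the usual Fitting argument; compare \cite[Theorem 1.3]{wil}. Let $\sigma:R\to G$ be a homomorphism of graded algebras, and let $x\in R^0$ be integral with $\sigma(x)$ idempotent. Then there is $v\in x\,\Q[x]$ such that
\begin{equation}\label{fitting}
vx\mbox{ is idempotent},\qquad v^2x=v,\qquad \sigma(v)=\sigma(x).
\end{equation}
Indeed, let $T^k\chi(T)$ annihilate $x$, where $k\ge1$ and $\chi(0)\neq0$. We may assume $\chi(1)=0$. Take $v=\psi(x)$, where $\psi\equiv0$ modulo $T^k$ and $T\psi\equiv1$ modulo $\chi$.

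\begin{lm}\label{lift}
Let $(a_{ij},b_{ij})$ be a frame of $G$. Suppose that each $a_{ij}$ has a lift to $R$ and that each $b_{ij}$ has a small lift. Then the frame lifts to a frame of $R$.
\end{lm}

\begin{pf}
Order the pairs $(i,j)$ lexicographically. Suppose lifts $\hat a,\hat b$ satisfying (\ref{frame}) have been found for the pairs before $(i,j)$. Let $q=1-\sum\hat a\hat b$, the sum being over those pairs. This idempotent kills the earlier $\hat a$ from the left and the earlier $\hat b$ from the right. Let $\alpha$ lift $a_{ij}$ and let $\beta$ be a small lift of $b_{ij}$.

If $j=0$, apply (\ref{fitting}) to $x=q\beta q$ and set $\hat a_{i0}=\hat b_{i0}=vx$.

If $j>0$, put $\alpha'=q\alpha\hat a_{i0}$ and $\beta'=\hat a_{i0}\beta q$. Apply (\ref{fitting}) to $x=\beta'\alpha'$. The idempotent $\pi=vx$ lies in $\hat a_{i0}R^0\hat a_{i0}$ and lifts $a_{i0}$. Set $\hat a_{ij}=\alpha'\pi$ and $\hat b_{ij}=v\beta'$, so that $\hat b_{ij}\hat a_{ij}=\pi$. For $j'<j$, replace $\hat a_{ij'}$ by $\hat a_{ij'}\pi$ and $\hat b_{ij'}$ by $\pi\hat b_{ij'}$. This does not change their images in $G$, and (\ref{frame}) now holds up to $(i,j)$.
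\end{pf}

\section{Cycles on $X\times_YX$}

\subsection{Inverting the Lefschetz maps along a support}

\begin{lm}\label{pol}
Let $V$ be nonsingular projective of dimension $d$, let $m\ge d$, and suppose $V$ satisfies $B_{2d-m}$. Then there is $\lambda\in\CH_m(V\times V)$ such that $(x,y)\mapsto\int_\lambda x\times y$ is a polarization of $H^m(V)$.
\end{lm}

\begin{pf}
Put $l=2d-m$; we may assume $l\ge0$. For $k\le l$, let $\Lambda_k$ be a cycle inverting $L^{d-k}$. On $H^l(V)$, the operator $q_j=L^j\Lambda_{l-2j}L^{d-l+j}$ is the projector onto $L^jH^{l-2j}(V)$ in the Lefschetz decomposition. By the Hodge--Riemann relations, $\lambda=\pm\sum_j(-1)^j(q_j-q_{j+1})\Lambda_l$ has the required property for one choice of sign.
\end{pf}

\begin{pr}\label{key}
Let $Z\subseteq Y$ be closed and irreducible, and let $i\ge0$. Suppose each irreducible component of the geometric generic fibre of $f^{-1}(Z)\to Z$ has a resolution satisfying $B_{\delta(Z)-i}$. This is automatic if $\delta(Z)\le i+1$. Then some $\gamma\in I_Z^{-i}$ induces an isomorphism $H^i_Z\to H^{-i}_Z$.
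\end{pr}

\begin{pf}
Put $s=\dim Z$ and $m=n-s+i$. A component of the fibre, of dimension $d$, has $d\le m$ and $2d-m\le\delta(Z)-i$. So Lemma \ref{pol} applies to its resolution.

The resolutions, their ample classes and the cycles $\Lambda_k$ are defined over a finite extension of $\C(Z)$. Replace $Y$ by a small open neighbourhood of the generic point of $Z$. Then $Z$ is nonsingular, and these data spread out over a finite \'etale cover of $Z$. By smooth proper base change, the $\Lambda_k$ invert the Lefschetz maps on every fibre. We obtain:

-- a smooth projective map $g:\V\to Z$, with possibly disconnected fibres;

-- a map $\nu:\V\to X$ over $Y$, with $\nu(\V_t)=X_t$ for all $t\in Z$;

-- a cycle $\lambda\in\CH_{m+s}(\V\times_Z\V)$ which polarizes every $H^m(\V_t)$.

\noindent
Shrinking again, we may assume $H^i_Z=\mathcal L[s]$, where $\mathcal L$ is a variation of Hodge structure of weight $m$.

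Set $\gamma=(\nu\times\nu)_*\lambda\in\CH_{n+i}(W_Z)$. Its realization is the composition of $\nu^*:K\to Rg_*\Q_{\V}[n]$, of $\lambda$, and of the Verdier dual of $\nu^*$. The map ${}^p\!H^i(\nu^*)$ restricts to a map $\alpha:\mathcal L\to R^mg_*\Q$. Identify $H^{-i}_Z$ with the dual of $H^i_Z$. Then $\sigma(\gamma)$ is, up to sign, the bilinear form on $\mathcal L$ obtained by pulling back the polarization along $\alpha$.

A splitting of $K$ as a complex of Hodge modules makes $\mathcal L_t$ a direct summand of the mixed Hodge structure $H^m(X_t)$, pure of weight $m$. The map $\alpha_t$ is the restriction to it of $H^m(X_t)\to H^m(\V_t)$, whose kernel has weights $<m$. So $\alpha_t$ is injective and its image is a Hodge substructure. A polarization is nondegenerate on every Hodge substructure. Hence $\sigma(\gamma):H^i_Z\to H^{-i}_Z$ is an isomorphism.

Return to the original $Y$ and take the closure of $\gamma$. A morphism between intersection complexes with support $Z$ is an isomorphism if it is one over a dense open subset of $Z$.
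\end{pf}

\subsection{Correspondences that are divisors}

Let $T$ be nonsingular and projective, and let $\Gamma\in\CH_*(T\times S)$. For $z$ a cycle or a homology class on $T$, write $\Gamma(z)$ for its image under $\Gamma$, in $\CH_*(S)$ or in $\BM_*(S)$.

\begin{lm}\label{div}
Let $S$ be a quasi-projective scheme of dimension $\le N$.

{\rm (1)} Every homologically trivial $x\in\CH_{N-1}(S)$ equals $\Gamma(z)$ for some nonsingular projective curve $T$, some $\Gamma\in\CH_N(T\times S)$, and some $z\in\CH_0(T)$ of degree zero.

{\rm (2)} For any such triple $(T,\Gamma,z)$, if $\Gamma:H_1(T)\to\BM_{2N-1}(S)$ is zero, then $\Gamma(z)=0$.
\end{lm}

\begin{pf}
We may assume $S$ reduced. Choose a nonsingular open subset $S^0\subseteq S$, empty or of pure dimension $N$, whose complement $D$ has dimension $\le N-1$. Choose dense open inclusions $S^0\subseteq S'\subseteq\bar S$, with $\bar S$ nonsingular projective, such that $S^0\subseteq S$ extends to a proper map $\mu:S'\to S$. Put $D'=S'\setminus S^0$. For each of $D$, $D'$ and $\bar S\setminus S'$ we have $\CH_{N-1}=\BM_{2N-2}$.

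(1) Write $x=\mu_*x'+x_D$, with $x'$ on $S'$ and $x_D$ on $D$. By the exact sequence
$$\BM_{2N-2}(D')\to\BM_{2N-2}(S')\oplus\BM_{2N-2}(D)\to\BM_{2N-2}(S),$$
we can modify $x'$ by a cycle on $D'$ so that $x=\mu_*x'$ and $x'$ is homologically trivial. Take the closure of $x'$ in $\bar S$. After adding components of $\bar S\setminus S'$, it is a homologically trivial divisor, so it lies in $\mathrm{Pic}^0(\bar S)\otimes\Q$. Join a multiple of it to the origin by a curve, and use the Poincar\'e bundle.

(2) An $N$-cycle on $T\times D$ is a combination of products of $T$ with components of $D$. It acts as zero on $z$ and on $H_1(T)$. So we may assume that $\Gamma$ comes from an integral divisor $\bar\Gamma$ on $T\times\bar S$. The composition
$$H^1(\bar S)=H_{2N-1}(\bar S)\to\BM_{2N-1}(S)\to\BM_{2N-1}(S^0)=H^1(S^0)$$
is injective. Hence $\bar\Gamma$ is zero on $H_1(T)$, and the homomorphism $\mathrm{Pic}^0(T)\to\mathrm{Pic}^0(\bar S)$ it defines is zero.
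\end{pf}

A cycle $\Gamma$ on $T\times W$ is a correspondence over $Y$ from $T\times X$ to $X$. If $\Gamma'$ is a cycle on $T'\times W$, then $\Gamma*\Gamma'=\Gamma\circ(\mathrm{id}_T\times\Gamma')$ is a cycle on $T\times T'\times W$. By associativity of composition,
\begin{equation}\label{star}
(\Gamma*\Gamma')(z\times z')=\Gamma(z)\,\Gamma'(z').
\end{equation}
Up to sign, the same formula holds for homology classes.

\begin{pr}\label{small}
Let $Z\subseteq Y$ be closed, with $\dim W_Z\le n+i+1$. Then every $b\in I_Z^{-i}$ is small in $C$.
\end{pr}

\begin{pf}
Let $a\in C^i$. The elements $(ba)^tb$, $t\ge0$, lie in $I_Z^{-i}$; lift them to $\CH_{n+i}(W_Z)$. Some nontrivial linear combination of the lifts is homologically trivial on $W_Z$. By Lemma \ref{div}(1) and (\ref{star}), there is a nonzero polynomial $\chi$ such that $x=\chi(ba)\,ba$ has the form $\Gamma(z)$, with $z$ of degree zero on a curve $T$. The exterior power $z^{\times t}\in\CH_0(T^t)$ vanishes for large $t$, by the theorem of Voevodsky and Voisin \cite{voe,voi}. By (\ref{star}), $x^t=0$. So $ba$ is integral.
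\end{pf}

\begin{pr}\label{rigid}
Suppose $r(f)\le r$.

{\rm (1)} $\rho$ is injective on $C^k$ for $k\le-r$.

{\rm (2)} Let $x\in C^{1-r}$ satisfy $\rho(x)=0$. Let $a,b\in C^0$ satisfy $\rho(a)\,y\,\rho(b)=0$ for all $y\in\Hom(K,K[1-2r])$. Then $axb=0$.
\end{pr}

\begin{pf}
Put $N=n+r$, so that $\dim W\le N$. For (1), note that $\CH_N(W)=\BM_{2N}(W)$ and that there are no cycles of larger dimension.

For (2), write $x=\Gamma(z)$ as in Lemma \ref{div}(1). Then $axb=\Gamma'(z)$, where $\Gamma'=a*\Gamma*b$. For $\beta\in H_1(T)$, the class $\Gamma(\beta)$ lies in $\BM_{2N-1}(W)=\Hom(K,K[1-2r])$. Hence $\Gamma'(\beta)=\pm\rho(a)\Gamma(\beta)\rho(b)=0$. Apply Lemma \ref{div}(2).
\end{pf}

\subsection{The isomorphism $g_\eta$ is motivic}

\begin{pr}\label{top}
Suppose $r(f)\le r$, where $r\ge2$. Then the strings $i=r-1,r$ of the Lefschetz frame are the symbols of a frame of $C$.
\end{pr}

\begin{pf}
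For $i\ge r-1$, Proposition \ref{key} applies to every $Z$. So $\theta_i\in\sigma(C)$, by Lemma \ref{theta}(2). Every element of $C^{-i}$ is small, by Proposition \ref{small} with $Z=Y$. By (\ref{ident}), $a_{ij}$ has a lift and $b_{ij}$ has a small lift. Apply Lemma \ref{lift}.
\end{pf}

For $r=2$, this and Corollary \ref{crit} already show that $g_\eta$ is motivic. To make the lift canonical we need the analogue of (\ref{triang}) in $C$.

\begin{lm}\label{vanish}
Suppose $r(f)\le2$. Consider two complete frames of $C$, with strings $i=0,1,2$, whose projectors $\hat p_l$ and $\hat p_l'$ both have symbols $p_l$. If $l\ge l'+2k$ and $(k,l,l')\ne(0,0,0)$, then $\sigma$ is injective on $\hat p_l\,C^k\hat p'_{l'}$. In particular this group is zero if $l>l'+2k$.
\end{lm}

\begin{pf}
Let $x\in\hat p_lC^k\hat p'_{l'}$ have zero symbol; this is automatic if $l>l'+2k$. Its realization lies in $\mathrm{Ext}^{l'+2k-l}(H^{l'},H^l)$. The exponent is at most zero, so $\rho(x)=0$.

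If $l>0$, then $x=\hat e^{\,l}\hat\theta_lx$, and we replace $x$ by $\hat\theta_lx$. This changes $(k,l,l')$ to $(k-l,-l,l')$. If $l'<0$, we likewise replace $x$ by $x\hat\theta'_{-l'}$, which changes $(k,l,l')$ to $(k+l',l,-l')$. Neither step alters $l-l'-2k$, and neither produces $(0,0,0)$. So we may assume $l\le0\le l'$. Then $2k\le l-l'\le0$, which forces $k\le-1$.

If $k\le-2$, then $x=0$ by Proposition \ref{rigid}(1). If $k=-1$, then $l'-l\le2$. For any $y\in\Hom(K,K[-3])$, the morphism $\rho(\hat p_l)\,y\,\rho(\hat p'_{l'})$ lies in $\mathrm{Ext}^{l'-l-3}(H^{l'},H^l)=0$. By Proposition \ref{rigid}(2), $x=\hat p_lx\hat p'_{l'}=0$.
\end{pf}

\begin{tm}\label{main}
Let $f:X\to Y$ be a projective map with $X$ nonsingular and $r(f)\le2$. Let $\eta$ be an $f$-ample line bundle. There is a unique family of orthogonal idempotents
$$\Pi_{ij}\in\CH_n(X\times_YX),\qquad 0\le j\le i\le2,$$
whose sum is the diagonal and which satisfies the following conditions:

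{\rm (1)} on perverse cohomology, $\Pi_{ij}$ induces the projector onto $e^jP^{-i}$;

{\rm (2)} for $j<i$, $\eta$ maps the motive $(X,\Pi_{ij})$ isomorphically onto $(X,\Pi_{i,j+1})(1)$;

{\rm (3)} $\Pi_{i'j'}\,\eta^t\,\Pi_{i0}=0$ whenever $2j'-i'\ge t>i$.

\noindent
With $\M_i=(X,\Pi_{i0})$, the resulting isomorphism of Chow motives over $Y$
$$\sum\eta^j:\ \bigoplus_{0\le j\le i\le2}\M_i(-j)\ \simeq\ h(X)$$
has realization $g_\eta$.

Set $h^l=\bigoplus_{2j-i=l}(X,\Pi_{ij})$. Then $\eta^l:h^{-l}\to h^l(l)$ is an isomorphism for $l\ge0$, and $\Hom(h^{l'},h^l(k))=0$ for $l>l'+2k$. The submotives $\bigoplus_{l\le m}h^l$ of $h(X)$ do not depend on $\eta$.
\end{tm}

\begin{pf}
{\em Existence.} Complete the frame given by Proposition \ref{top} for $r=2$. Since $\sigma(\eta-\hat e)=0$, Lemma \ref{vanish} shows that $\eta\in C^1$ is adapted to it. Let $F_i$ and $u$ be the elements of $C^0$ given by Proposition \ref{formula}, and set
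$$\Pi_{ij}=u\,\hat a_{ij}\hat b_{ij}\,u^{-1}.$$
Condition (1) holds because $\sigma(u)=1$. The element $u\hat a_{ij}=\eta^jF_i$ is an isomorphism from $(X,\hat a_{i0})$ onto $(X,\Pi_{ij})(j)$, which gives (2). We have $\Pi_{i0}=F_iu^{-1}$, and $u^{-1}\eta^tF_i$ has level $<t$ for $t>i$. This gives (3).

Let $\phi$ be the splitting defined by the $\rho(\hat p_l)$. As in Corollary \ref{crit}, the frame has realization $((a_{ij})_\phi,(b_{ij})_\phi)$. So $\rho(u)\circ\phi=g_\eta$ by Corollary \ref{gu}. This is the assertion on realizations.

\smallskip
{\em Uniqueness.} Let $(\Pi_{ij})$ be any family as in the statement. By (2), $\hat a_{ij}=\eta^j\Pi_{i0}$ is an isomorphism from $(X,\Pi_{i0})$ onto $(X,\Pi_{ij})(j)$. These maps and their inverses $\hat b_{ij}$ form a complete frame. We have $\eta\hat a_{ij}=\hat a_{i,j+1}$ for $j<i$, and $\eta\hat a_{ii}$ has level $\le i$ by (3). So $\eta$ is adapted. Again by (3), $\hat\theta_t\eta^t\Pi_{i0}=0$ for $t>i$. Hence $F_i=\Pi_{i0}$, and Proposition \ref{formula} gives $J_i=\Pi_{i0}C^0$.

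Take a second such family. By Lemma \ref{vanish}, $\hat p_l\hat p'_{l'}=\hat p'_l\hat p_{l'}=0$ for $l>l'$. So the two frames define the same levels, and therefore the same ideals $J_i$. The right ideals $\Pi_{ij}C=\eta^jJ_iC$ are then the same for both families. Orthogonal idempotents with sum $1$ are determined by the right ideals they generate.

\smallskip
Finally, Hard Lefschetz follows from (2), and the vanishing follows from Lemma \ref{vanish}. The comparison of levels just made also applies to the families attached to two different line bundles. This gives the last assertion.
\end{pf}

Relative correspondences act on the Chow groups and on the cohomology of $X$, compatibly with cycle classes. We obtain the following.

\begin{cor}
Suppose $r(f)\le2$. The projectors of $H^*(X)$ onto the summands $g_\eta\,\mathbb H^*(Y,e^jP^{-i}[i-2j])$ are induced by the cycles $\Pi_{ij}$. There is a corresponding canonical decomposition
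$$\CH^k(X)=\bigoplus_{0\le j\le i\le 2}\eta^j\cdot\Pi_{i0}\CH^{k-j}(X),$$
and the filtration by the partial sums over $2j-i\le m$ does not depend on $\eta$.
\end{cor}

Here all cohomological degrees are taken together. For $X$ projective, separating them is the K\"unneth conjecture for $X$, as the identity map shows.

\subsection{An example: defect one}

Suppose $r(f)\le1$. Then $C^{-2}=0$ and $\sigma$ is injective on $C^{-1}$. Let $\theta\in C^{-1}$ be the cycle with symbol $\theta_1$. It satisfies $\theta^2=0$ and $\theta\eta\theta=\theta$. From these relations one checks that the idempotents of Theorem \ref{main} are $\Pi_{2j}=0$ and
$$\Pi_{11}=\eta\theta,\qquad\Pi_{10}=\theta\eta\,(1-\eta\theta),\qquad
\Pi_{00}=(1-\theta\eta)(1-\eta\theta).$$
For the blow up of the quadric cone in \cite[\S2.9]{dcm}, with exceptional divisor $D$, we have $\theta=[D\times D]/(\eta\cdot D^2)$. On a divisor class $x$,
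$$\Pi_{00}(x)=x-\frac{\eta\cdot D\cdot x}{\eta\cdot D^2}\,D .$$
In the notation used there, taking $\eta=mD_1+D_2$ gives $\Pi_{00}(D_1)=D_1+\frac1{m+1}D$. This agrees with the value of $g_\eta(\Delta_1)$ found in that paper.

\section{Applications}

\subsection{Supports and intersection complexes}

\begin{tm}\label{supp}
Suppose $r(f)\le2$. For $i=1,2$, the decomposition of $P^{-i}$ by supports lifts uniquely to a decomposition of $\M_i$. If $r(f)\le1$, the same holds for $i=0$. In particular, if $f$ is a resolution with $r(f)\le1$, then $f_{0,\eta}:IC_Y\to K$ is the realization of a canonical direct summand of $h(X)$.
\end{tm}

\begin{pf}
The symbol is injective on $\Pi_{i0}C^0\Pi_{i0}$. For $i\ge1$ this is Lemma \ref{vanish}. For $i=0$ and $r(f)\le1$ it follows from Proposition \ref{rigid}(2), since $\Hom(P^0,P^0[-1])=0$. By Proposition \ref{key} and Lemma \ref{theta}(2), the image of this algebra contains the elements $a_{i0}\theta_{i,Z}e^ia_{i0}$. These are the projectors of $P^{-i}$ by supports.
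\end{pf}

We now allow $X$ to be singular. The hypotheses below hold for every nonconstant projective map from a threefold, by (\ref{delta}). For the intersection motive of a threefold itself, see \cite{leiden,ms,rv}.

\begin{tm}\label{sing}
Let $f:X\to Y$ be projective, with $X$ possibly singular. Suppose there is a projective resolution $\pi:X'\to X$ with $r(\pi)\le1$ and $r(f\pi)\le2$. Then there is a symmetric idempotent $\epsilon\in\CH_n(X'\times_XX')$ whose realization has image $IC_X$. Theorem \ref{main} holds for the splitting $g_\eta$ of $Rf_*IC_X$, with $h(X)$ replaced by the motive $(X',\epsilon)$ over $Y$.
\end{tm}

\begin{pf}
By Theorem \ref{supp} applied to $\pi$, there is a cycle $w$ whose symbol is the projector onto $IC_X$. By duality, its transpose ${}^tw$ has the same symbol. The symmetric element $x=w\circ{}^tw$ is integral by Proposition \ref{small}. Let $\epsilon=vx$ be as in (\ref{fitting}). It is a polynomial in $x$, hence symmetric.

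Now regard $\epsilon$ as a correspondence over $Y$. Replace $C$ by $\epsilon\,\CH_*(X'\times_YX')\,\epsilon$, replace $K$ by its summand $Rf_*IC_X$, and replace $\eta$ by $\epsilon\circ\pi^*\eta\circ\epsilon$. The numbers $\delta$ and $r$ are those of $f\pi$. The theorems of \cite{bbd} apply to this $K$, so Section 2 is unchanged. Propositions \ref{small} and \ref{rigid} pass to the subalgebra.

In Proposition \ref{key}, use $\epsilon\gamma\epsilon$ in place of $\gamma$. Since $\epsilon$ is symmetric, this cycle induces the restriction of the polarization to the Hodge substructure $\epsilon\mathcal L_t$, which is nondegenerate. The proof of Theorem \ref{main} uses nothing else.
\end{pf}

\subsection{Maps of arbitrary defect}

When $Y$ is a point, the next theorem is Murre's construction of the Picard and Albanese motives \cite{murre}.

\begin{tm}\label{outer}
Let $r=r(f)\ge2$ be arbitrary. The motive $h(X)$ has a direct summand $\bigoplus_{i=r-1}^{r}\bigoplus_{j=0}^i\M_i(-j)$, where $\M_i$ has realization $P^{-i}[i]$. The restriction of $g_\eta$ to the corresponding summands $e^jP^{-i}[i-2j]$ is the realization of a morphism from this motive to $h(X)$.
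\end{tm}

\begin{pf}
The frame of Proposition \ref{top} gives the summand. Extend the idempotents $\rho(\hat a_{ij}\hat b_{ij})$ to orthogonal idempotents of $\E^0$ lifting all the $a_{ij}b_{ij}$. They define a splitting $\phi$, for which $\rho(\hat a_{ij})=(a_{ij})_\phi$ and $\rho(\hat b_{ij})=(b_{ij})_\phi$ when $i\ge r-1$. In Corollary \ref{gu} we then have
$$F_r=\rho(\hat a_{r0}),\qquad F_{r-1}=\rho\bigl((1-\hat b_{rr}\eta^r)\,\hat a_{r-1,0}\bigr).$$
On the summands in question, $g_\eta$ is given by the maps $\eta^jF_i$.
\end{pf}

\subsection{Families of threefolds}

Let $\xi$ be the generic point of $Y$, and let $X_{\bar\xi}$ be the geometric generic fibre. The class $\eta$ defines a Lefschetz frame of endomorphisms of $H^*(X_{\bar\xi},\Q_\ell)$. We say that $(X_\xi,\eta)$ has a {\em Chow--Lefschetz decomposition} if this frame lifts to a frame of $\CH^*(X_\xi\times X_\xi)$.

\begin{tm}\label{generic}
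Suppose $\delta(Z)\le2$ for all $Z\ne Y$. By {\rm(\ref{delta})}, this holds if all fibres of $f$ have dimension at most three.

{\rm (1)} $g_\eta$ is algebraic if and only if the components of $X_{\bar\xi}$ satisfy the Lefschetz standard conjecture.

{\rm (2)} $g_\eta$ is motivic if and only if $(X_\xi,\eta)$ has a Chow--Lefschetz decomposition.
\end{tm}

\begin{pf}
Restriction $C\to\CH^*(X_\xi\times X_\xi)$ is a surjective homomorphism. Its kernel $I$ is the union of the $I_Z$ over the proper closed subsets $Z$. The action of a cycle on $\bigoplus_lH^l_Y$ determines, and is determined by, the action of its restriction on $H^*(X_{\bar\xi},\Q_\ell)$. So both conditions are necessary.

Either condition implies that Proposition \ref{key} applies to all $Z$ and all $i\ge1$. By Lemma \ref{theta}(2), $\theta_{i,Z}\in\sigma(I_Z)$ for $i\ge1$. Theorem \ref{equiv} then gives (1). It also follows that there is $w\in I^0$ whose symbol is the projector onto $\bigoplus_{l\ne0,\,Z\ne Y}H^l_Z$.

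For (2), let $R\subseteq C$ be the preimage of the finite dimensional algebra generated by the given frame on $X_\xi$. We verify the hypotheses of Lemma \ref{lift} for $R$ and the strings $i\ge1$.

Let $b\in R^{-k}$ and $a\in R^k$, with $k\ge1$. Since $R/I$ is finite dimensional, there is a nonzero polynomial $\chi$ with $\chi(ba)\,b\in I_Z$ for some proper closed $Z$. We have $\dim W_Z\le n+2$. By Proposition \ref{small}, $\chi(ba)\,ba$ is integral, and hence so is $ba$. Thus every homogeneous element of $R$ of negative degree is small.

Let $x$ be $a_{ij}$ or $b_{ij}$, with $j\ge1$. Choose $c_0\in C$ with symbol $x$. Choose $c\in C$, of the same degree, restricting to the corresponding element of the given frame. Set
$$c'=c_0+(1-w)(c-c_0)(1-w).$$
Then $c'\equiv c$ modulo $I$, so $c'\in R$. The symbol of $c-c_0$ vanishes on the summands with support $Y$. Each of its other components is a map $H^l_Z\to H^{l\pm2j}_Z$ whose source or target has nonzero degree. So it is killed by one of the two factors $1-w$. Hence $\sigma(c')=x$.

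Finally $b_{i0}=b_{i1}a_{i1}$ also has a small lift. Apply Lemma \ref{lift} and Corollary \ref{crit}.
\end{pf}

Suppose for example that $X_\xi$ is a complete intersection of dimension $d\geq1$ in projective space, and that $\eta$ restricts to a multiple of the hyperplane class. The only nonzero string with $i\ge1$ has $i=d$. It is lifted by the cycles $\eta^d\times\eta^j$ and $\eta^{d-j}\times1$, divided by $\deg\eta^d$. So $g_\eta$ is motivic for every equidimensional family with nonsingular total space whose generic fibre is a quintic threefold, whatever the base and the singular fibres.

\subsection{The bounds on the defect are optimal}

Corti and Hanamura point out, in the introduction of \cite{ch}, that for an isolated singularity resolved by one nonsingular divisor the motivic decomposition amounts to the Lefschetz conjecture for that divisor. Contracting subvarieties of higher codimension makes this precise degree by degree.

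\begin{tm}\label{sharp}
Let $r\ge1$. The following are equivalent:

{\rm (a)} every nonsingular projective variety satisfies $B_{r-1}$;

{\rm (b)} $g_\eta$ is algebraic for every $(f,\eta)$ with $r(f)\le r$;

{\rm (c)} for every $(f,\eta)$ with $f$ birational, $X$ projective and $r(f)\le r$, the projector of $H^*(X)$ induced by $(p_{-1})_{g_\eta}$ is the class of a cycle on $X\times X$.

\noindent
Moreover, every nonsingular projective variety satisfies $B_r$ if and only if, for all $(f,\eta)$ as in {\rm (c)}, the projector of $H^*(X)$ onto $g_\eta\, I\!H^*(Y)$ is the class of a cycle.
\end{tm}

\begin{pf}
Proposition \ref{key}, Lemma \ref{theta}(2) with $i_0=1$, and Theorem \ref{equiv} show that (a) implies (b). Pushing cycles forward to $X\times X$ shows that (b) implies (c). If $B_r$ always holds, we may take $i_0=0$. For $f$ birational, $\theta_{0,Y}$ is the projector onto $IC_Y$. So Theorem \ref{equiv}(c) gives one half of the last assertion.

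We prove the two converses together. Take $i=1$ for the first and $i=0$ for the second. Let $V$ be nonsingular projective of dimension $d$, with $L$ very ample. Let $k\le r-i$ and $k<d$. We must show that the inverse $\Lambda$ of $L^{d-k}:H^k(V)\to H^{2d-k}(V)$ is algebraic. Put $c=d-k-i$, and assume first that $c\ge1$.

Let $q:X\to V$ be the projective completion of the vector bundle $(L^{-1})^{\oplus c}$, with zero section $\iota:V\to X$. Let $f:X\to Y$ contract the zero section to the vertex $v$ of the projective cone $Y$ over the Segre embedding of $V\times\PP^{c-1}$. Take $\eta=q^*L$. Then $n=d+c$ and $r(f)=d-c=k+i\le r$.

The splitting $g_\eta$ writes $K$ as the sum of $IC_Y$ and of the skyscraper complexes $H^l_v[-l]$. The local cohomology of $IC_Y$ at $v$ vanishes in degrees $\le0$. So the contribution of $H_v^{-i}[i]$ is the image of the cohomology of $X$ with supports in $V$, and
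$$H^{n-i}(X)=\iota_*H^k(V)\ \oplus\ g_\eta\,I\!H^{n-i}(Y).$$

We claim that $L^i\iota^*x=0$ for $x$ in the second summand. If $i=0$, this holds because the stalk of $IC_Y$ at $v$ has no cohomology in degree $0$. If $i=1$, note that $IC_Y\subseteq P^0$. By (\ref{delcond}), $\eta x$ comes from $\mathbb H^1(Y,\tau_{\le0}K)$, and the stalks of $\tau_{\le0}K$ have no cohomology in degree $1$. This proves the claim.

Since $\iota^*\iota_*=(-L)^c$, the projector onto the first summand is
$$\Pi=(-1)^c\,\iota_*\,\Lambda\, L^i\,\iota^* .$$
In both cases the hypothesis says that $\Pi$ is induced by a cycle. Hence so is $(-1)^cq_*\Pi q^*=\Lambda L^i$, as a map on $H^{n-i}(V)$. If $i=0$ we are done. If $i=1$, the transposed cycle induces $\pm L\Lambda$ on $H^{2d-k}(V)$, and
$$(\Lambda L)\,L^{c-1}\,(L\Lambda)=\Lambda L^{d-k}\Lambda=\Lambda .$$

There remains the case $i=1$, $d=k+1$. Apply what has been proved to $V\times\PP^1$ and the class $L+h$, where $h$ is the class of a point of $\PP^1$. For $x\in H^{k+2}(V)$, write $xh=(L+h)^2(a+bh)$. The classes $a\in H^k(V)$ and $b\in H^{k-2}(V)$ are obtained from $x$ by algebraic correspondences. Comparing coefficients of $h$ gives $\Lambda x=2a+Lb$.
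\end{pf}

Thus an extension of Theorem \ref{main} to defect three, or of the last assertion of Theorem \ref{supp} to defect two, would prove the Lefschetz standard conjecture in degree two for all varieties. This is so even if one asks only for cohomology classes on $X\times X$.

\end{document}
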